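\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath, amssymb, amsthm}

\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cov}{cov}

\newcommand{\ka}{\kappa}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\lcl}{<_{\mathrm{cl}}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{frontmatter}

\title{Almost disjoint families at $\ka$ in the presence of a scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that if $\ka=\ka^{<\ka}$ is a successor cardinal and $\frb(\ka)=\frd(\ka)$, then $\fra(\ka)=\frb(\ka)$. The same holds at every regular uncountable $\ka$ which carries a diamond sequence on a non-reflecting stationary set. This implication was previously known when the common value is $\ka^+$. It follows that Shelah's model of $\frb=\frd<\fra$ has no analogue at these cardinals, and in particular none at $\omega_1$ under CH.
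\end{abstract}

\end{frontmatter}

\section{Introduction}

The possible values of $\frb(\ka)$, $\frd(\ka)$ and $2^\ka$ at a regular uncountable $\ka$ were determined by Cummings and Shelah \cite{CS}. The almost disjointness number $\fra(\ka)$ is much less well understood. It is at least $\frb(\ka)$, and to our knowledge no model has been published in which the two differ.

In \cite{BFFM} Brooke-Taylor, Fischer, Friedman and Montoya give $\fru(\ka)$, $\frb(\ka)$, $\frd(\ka)$, $\fra(\ka)$ and several other invariants a prescribed common value below $2^\ka$, for $\ka$ supercompact. Their basic iteration produces a scale, that is, it makes $\frb(\ka)=\frd(\ka)$. To control $\fra(\ka)$ they insert further iterands, which add a mad family generically. At $\omega$ a scale alone does not control $\fra$: Shelah \cite{Sh700} proved the consistency of $\frb=\frd=\aleph_2<\fra$. At uncountable $\ka$, Blass, Hyttinen and Zhang \cite{BHZ} showed that $\frd(\ka)=\ka^+$ implies $\fra(\ka)=\ka^+$, and Raghavan and Shelah \cite{RS} weakened the hypothesis to $\frb(\ka)=\ka^+$. These arguments diagonalize at each step against only $\ka$ many sets. They leave open whether Shelah's theorem generalizes, for instance in the form $\frb(\ka)=\frd(\ka)=\ka^{++}<\fra(\ka)$.

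We show that for a large class of cardinals it does not, whatever the length of the scale.\footnote{We recall a model of $\frd(\ka)<\fra(\ka)$, based on Boolean ultrapowers, being announced in lectures on joint work of Raghavan and Shelah. We know of no published proof and have not been able to check the exact statement. By Theorem~\ref{intro}, no such model can have a scale at one of the cardinals covered here.} We build the mad family in $\ka$ layers, and a member of one layer has to avoid the members of all lower layers. This arrangement resembles constructions of mad families on $\omega$ from splitting families, such as \cite{Sh935}, and we claim no novelty for it. Two further ideas make it work beyond $\ka^+$. First, the points of the $\delta$-th set carry approximations to the $\delta$-th term of a chain of minimal upper bounds modulo the club filter, as in the rank arguments of Galvin and Hajnal \cite{GH}. Minimality lets us separate part of any given set from a whole layer, using one of only $\frb(\ka)$ many separating sets. Second, we use a refinement of Sierpi\'nski's onto mapping principle \cite{Sier} in which each point is active in only finitely many layers below any given one. The family is constructed in Section 3, and the mapping principle is established in Section 4.

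Our main result is the following.

\begin{thm}\label{intro}
Let $\ka$ be a regular uncountable cardinal such that either
\begin{enumerate}
\item $\ka=\nu^+=2^\nu$ for some $\nu$, or
\item $\diamondsuit(S)$ holds for some non-reflecting stationary set $S\subseteq\ka$.
\end{enumerate}
If $\frb(\ka)=\frd(\ka)$, then $\fra(\ka)=\frb(\ka)$.
\end{thm}

Some consequences are given in Section 5. We do not settle whether $\fra(\ka)=\frb(\ka)$ holds outright. In particular, the proof needs a scale, and it does not apply to weakly compact cardinals, such as the supercompact cardinal of \cite{BFFM}.

\section{Preliminaries}

Except in Corollary~\ref{category}, $\ka$ is regular and uncountable and $\ka^{<\ka}=\ka$. Both hypotheses of Theorem~\ref{intro} imply this equation. \emph{Almost all} means all but boundedly many, and $\subseteq^*$ and $\leq^*$ refer to the ideal of bounded sets. A function $f$ \emph{tends to $\ka$ along} $X\subseteq\ka$ if for each $\alpha<\ka$ we have $f(\zeta)>\alpha$ for almost all $\zeta\in X$.

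\begin{defn}
Two subsets of $\ka$ are \emph{almost disjoint} if their intersection is bounded. A \emph{$\ka$-mad family} is a maximal pairwise almost disjoint subfamily of $[\ka]^\ka$ of size at least $\ka$.
\begin{itemize}
\item $\fra(\ka)$ is the least size of a $\ka$-mad family.
\item $\frb(\ka)$ and $\frd(\ka)$ are the least sizes of an unbounded and of a cofinal subset of $({}^\ka\ka,\leq^*)$, respectively.
\end{itemize}
\end{defn}

The cardinal $\frb(\ka)$ is regular, and $\ka^+\leq\frb(\ka)\leq\frd(\ka)$ \cite{CS}. Also $\frb(\ka)\leq\fra(\ka)$, see \cite[Section 4.2]{BFFM}. We use the standard description of these invariants by clubs (see \cite[Section 2]{BG}). Given fewer than $\frb(\ka)$ clubs, there is a club almost contained in each of them. Moreover, there is a family of $\frd(\ka)$ clubs such that every club almost contains one of its members.

Let $\bbT={}^{<\ka}\ka$. Its elements are called \emph{nodes}, and $\lh(t)$ is the length of $t$. Fix a bijection $t\mapsto\#t$ from $\bbT$ onto $\ka$. A set $W\subseteq\bbT$ is \emph{dense above} $s_0$ if every node extending $s_0$ has an extension in $W$. It is \emph{somewhere dense} if it is dense above some node, and \emph{nowhere dense} otherwise. Since $\bbT$ is closed under increasing unions of length less than $\ka$, a union of fewer than $\ka$ nowhere dense sets is nowhere dense.

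\begin{lem}\label{select}
Let $W\subseteq\bbT$ be somewhere dense and let $\varphi$ be an ordinal-valued function on $W$. There are a node $s_0$ and an ordinal $p^*$, which is a successor or has cofinality $\ka$, with the following property. For every sequence $\langle p_l:l<\ka\rangle$ of ordinals below $p^*$ and every $s\supseteq s_0$, there is $t_s\in W$ such that
\[
s\subseteq t_s,\qquad \lh(t_s)\geq\#s,\qquad p_{\#s}\leq\varphi(t_s)<p^*.
\]
Moreover $p^*\leq\sup\{\varphi(t)+1:t\in W\}$.
\end{lem}

\begin{proof}
Put $W_p=\{t\in W:\varphi(t)<p\}$. Let $p^*$ be least such that $W_{p^*}$ is somewhere dense, say dense above $s_0$. Clearly $p^*>0$. It is not a limit of cofinality less than $\ka$, by the preceding remark. It is not a limit of cofinality greater than $\ka$, since $|W|\leq\ka$. Given $s\supseteq s_0$, first extend it to length at least $\#s$. Next extend it to a node which has no extension in the nowhere dense set $W_{p_{\#s}}$. Finally extend it into $W_{p^*}$.
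\end{proof}

\begin{defn}\label{system}
A \emph{Sierpi\'nski system} on $\ka$ is a sequence $\langle\pi_\beta:\beta<\ka\rangle$ of functions from $\ka$ to $\bbT$ with the following properties.
\begin{itemize}
\item[(S1)] For all $\beta,\zeta<\ka$, the set $\{i<\beta:\lh(\pi_i(\zeta))>\beta\}$ is finite.
\item[(S2)] For every sequence of nodes $\langle t_\beta:\beta<\ka\rangle$ there is $\alpha<\ka$ such that every $\zeta\in[\alpha,\ka)$ satisfies $\pi_\beta(\zeta)=t_\beta$ for some $\beta<\alpha$.
\end{itemize}
\end{defn}

\begin{lem}\label{onto}
Let $\langle\pi_\beta:\beta<\ka\rangle$ be a Sierpi\'nski system and $B\in[\ka]^\ka$. Then there is $\beta<\ka$ such that $B\cap\pi_\beta^{-1}\{t\}$ is unbounded for every $t\in\bbT$.
\end{lem}

\begin{proof}
Otherwise choose, for each $\beta$, a node $t_\beta$ such that $B\cap\pi_\beta^{-1}\{t_\beta\}$ is bounded. If $\alpha$ is given by (S2), then $B\setminus\alpha$ is a union of fewer than $\ka$ bounded sets, a contradiction.
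\end{proof}

For $f,g\in{}^\ka\ka$ write $f\lcl g$ if $f(\gamma)<g(\gamma)$ for all $\gamma$ in some club. This relation is well founded, because the club filter is countably complete. By recursion on $\delta<\frb(\ka)$ we can therefore choose
\[
h_\delta\text{ to be a $\lcl$-minimal element of }\{h\in{}^\ka\ka:\forall\eta<\delta\ (h_\eta\lcl h)\}.
\]
The sequence $\langle h_\delta:\delta<\frb(\ka)\rangle$ is fixed from now on.

\begin{defn}
Let $p\leq q<\frb(\ka)$, let $D$ be a club and let $\alpha<\ka$. A node $u$ is \emph{$p$-located above $\alpha$}, with respect to $q$ and $D$, if
\begin{itemize}
\item $u(\gamma)\geq h_p(\gamma)$ for some $\gamma\in D\cap[\alpha,\lh(u))$, and
\item either $p=q$, or $u(\gamma')\leq h_p(\gamma')$ for some $\gamma'\in D\cap[\alpha,\lh(u))$.
\end{itemize}
\end{defn}

The next lemma is where the minimality of the functions $h_\delta$ is used.

\begin{lem}\label{locate}
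Let $q<\frb(\ka)$, let $D$ be a club, and let $Y$ be a set of nodes whose lengths are unbounded in $\ka$. Then there is $p\leq q$ such that, for every $\alpha<\ka$, some member of $Y$ is $p$-located above $\alpha$ with respect to $q$ and $D$.
\end{lem}

\begin{proof}
Suppose that for each $p\leq q$ there is $\alpha_p$ above which no member of $Y$ is $p$-located. Let $Y_p$ be the set of $u\in Y$ such that $u<h_p$ everywhere on $D\cap[\alpha_p,\lh(u))$. Then $Y_q=Y$. For $p<q$, every $u\in Y\setminus Y_p$ satisfies $u>h_p$ everywhere on $D\cap[\alpha_p,\lh(u))$.

Let $p\leq q$ be least such that the lengths of the nodes in $Y_p$ are unbounded. For each $\gamma<\ka$ pick $u_\gamma\in Y_p$ of length greater than $\gamma$, and put $v(\gamma)=u_\gamma(\gamma)$. Then $v<h_p$ on $D\setminus\alpha_p$, so $v\lcl h_p$. If $\eta<p$, the lengths in $Y_\eta$ are bounded, so $u_\gamma\notin Y_\eta$ for almost all $\gamma$. Hence $v(\gamma)>h_\eta(\gamma)$ for almost all $\gamma\in D$. Thus $h_\eta\lcl v\lcl h_p$ for every $\eta<p$, contrary to the choice of $h_p$.
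\end{proof}

\section{The small mad family}

Throughout this section assume that $\frb(\ka)=\frd(\ka)=\mu$, and fix a Sierpi\'nski system $\langle\pi_\beta:\beta<\ka\rangle$. Write $\ell_\beta(\zeta)=\lh(\pi_\beta(\zeta))$.

For $s\in\bbT$, $\delta<\mu$ and $\lh(s)\leq\gamma<\ka$, let $s[\delta,\gamma]$ be the node of length $\gamma+1$ which extends $s$ and agrees with $h_\delta$ on $[\lh(s),\gamma]$. Choose clubs $\langle E_\delta:\delta<\mu\rangle$ recursively so that:
\begin{itemize}
\item[(E1)] $E_\delta\subseteq^*E_\eta$ for $\eta<\delta$, and every club almost contains some $E_\delta$;
\item[(E2)] every element of $E_{\delta+1}$ is a limit point of $E_\delta$;
\item[(E3)] if $\gamma'\in E_{\delta+1}$, $\#s<\gamma'$ and $\lh(s)\leq\gamma<\gamma'$, then $\#(s[\delta,\gamma])<\gamma'$.
\end{itemize}
As $\mu$ is regular, given fewer than $\mu$ clubs, $E_\delta$ is almost contained in all of them for every sufficiently large $\delta$.

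Take a sufficiently large regular $\chi$ and a model $M\prec H(\chi)$ of size $\mu$ with $\mu+1\subseteq M$, containing $\#$ and the sequences $\langle\pi_\beta\rangle$, $\langle h_\delta\rangle$ and $\langle E_\delta\rangle$. Note that $\bbT\subseteq M$. Let $\langle(\beta_\delta,s_\delta,C_\delta):\delta<\mu\rangle$ list the set
\[
\ka\times\bbT\times(M\cap\mathcal{P}(\ka)),
\]
with each triple occurring $\mu$ times. We call $\beta_\delta$ the \emph{layer} of $\delta$.

\begin{defn}\label{R}
For $\delta<\mu$ let $R_\delta$ be the set of all $\zeta<\ka$ such that the node $t=\pi_{\beta_\delta}(\zeta)$ satisfies:
\begin{itemize}
\item[(R1)] the interval $(\lh(t),\zeta]$ meets $E_\delta$ and is disjoint from $E_{\delta+1}$;
\item[(R2)] $t(\gamma)=h_\delta(\gamma)$ for every $\gamma\in E_{\delta+1}\cap[\lh(s_\delta),\lh(t))$.
\end{itemize}
Define $A_\delta$ by recursion on the layer of $\delta$. If $R_\delta\cap C_\delta$ is almost disjoint from every $A_\eta$ with $\beta_\eta<\beta_\delta$, let $A_\delta=R_\delta\cap C_\delta$. Otherwise let $A_\delta=\emptyset$.
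\end{defn}

Each $R_\delta$ is definable from parameters in $M$, and $C_\delta\in M$. So each individual set $A_\delta$ belongs to $M$.

\begin{lem}\label{bands}
Let $\eta<\delta<\mu$ and $\varepsilon<\mu$.
\begin{enumerate}
\item $R_\varepsilon\cap E_{\varepsilon+1}=\emptyset$, and $\ell_{\beta_\varepsilon}$ tends to $\ka$ along $R_\varepsilon$.
\item For almost all $\zeta\in R_\eta\cap R_\delta$ there is $\gamma\in E_\delta$ with $\ell_{\beta_\delta}(\zeta)<\gamma\leq\ell_{\beta_\eta}(\zeta)$.
\item $A_\eta$ and $A_\delta$ are almost disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
If $\zeta\in R_\varepsilon$, then (R1) says that $\zeta$ lies strictly between $\ell_{\beta_\varepsilon}(\zeta)$ and the next point of $E_{\varepsilon+1}$ above it. This gives (1).

For (2), take $\gamma\in E_\delta\cap(\ell_{\beta_\delta}(\zeta),\zeta]$. If $\zeta$ is large, then $\gamma\in E_{\eta+1}$, by (1) and (E1). So $\gamma\notin(\ell_{\beta_\eta}(\zeta),\zeta]$, that is, $\gamma\leq\ell_{\beta_\eta}(\zeta)$.

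If $\beta_\eta=\beta_\delta$, then (2) shows that $R_\eta\cap R_\delta$ is bounded. If the layers differ, (3) holds by Definition~\ref{R}.
\end{proof}

When a layer $\beta$ is fixed, we write $Z_t=\{\zeta\in Z:\pi_\beta(\zeta)=t\}$ for $Z\subseteq\ka$ and $t\in\bbT$. We say that $Z$ is \emph{$\beta$-rich above $s_0$} if the set of $t$ for which $Z_t$ is unbounded is dense above $s_0$. It is \emph{$\beta$-rich} if this holds for some $s_0$. If a $\beta$-rich set is the union of fewer than $\ka$ sets, then one of them is $\beta$-rich.

\begin{lem}\label{hit}
Suppose $Z$ is $\beta$-rich above $s_0$. Then $Z\cap R_\delta$ is unbounded for all sufficiently large $\delta$ such that $\beta_\delta=\beta$ and $s_\delta=s_0$.
\end{lem}

\begin{proof}
For each $s\supseteq s_0$ choose $t_s\supseteq s$ with $Z_{t_s}$ unbounded. There is a club $D$ such that, whenever $\gamma'\in D$, $s\supseteq s_0$ and $\#s<\gamma'$, we have $\lh(t_s)<\gamma'$ and $Z_{t_s}\cap\gamma'$ is cofinal in $\gamma'$. Let $\delta$ be such that $E_\delta\subseteq^*D$, $\beta_\delta=\beta$ and $s_\delta=s_0$.

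Take any $\gamma\in E_{\delta+1}$ above $\#s_0$ and $\lh(s_0)$ such that $E_{\delta+1}\setminus\gamma\subseteq D$. Let $\gamma'$ be the next element of $E_{\delta+1}$, and put $s=s_0[\delta,\gamma]$ and $t=t_s$. By (E3), $\#s<\gamma'$. Hence $\gamma<\lh(t)<\gamma'$ and $Z_t$ is cofinal in $\gamma'$. The elements of $E_{\delta+1}$ below $\lh(t)$ are all at most $\gamma$, so $t$ satisfies (R2). By (E2) there is $\gamma_1\in E_\delta$ with $\lh(t)<\gamma_1<\gamma'$. Any $\zeta\in Z_t\cap[\gamma_1,\gamma')$ then satisfies (R1). Thus $Z\cap R_\delta$ has an element above $\gamma$.
\end{proof}

The following lemma is the core of the proof. The set $Z$ need not belong to $M$, but the set $C$ which separates a rich part of it from layer $i$ does.

\begin{lem}\label{key}
Let $i<\beta<\ka$. Suppose that $Z$ is $\beta$-rich and almost disjoint from every $A_\eta$. Then there are $C\in M\cap\mathcal{P}(\ka)$ and $q<\mu$ such that:
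\begin{enumerate}
\item $Z\cap C$ is $\beta$-rich;
\item $R_\delta\cap C\cap A_\eta$ is bounded whenever $\delta\geq q$, $\beta_\delta=\beta$ and $\beta_\eta=i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W^0$ be the set of nodes $t$ such that $\ell_i$ is constant on some unbounded subset of $Z_t$. Let $W^1$ be the set of all other $t$ with $Z_t$ unbounded. By the regularity of $\ka$, the function $\ell_i$ tends to $\ka$ along $Z_t$ for each $t\in W^1$. One of $W^0$ and $W^1$ is somewhere dense.

\medskip
\noindent\emph{Case 1: $W^0$ is somewhere dense.}
For $t\in W^0$ let $\varphi(t)$ be a value which $\ell_i$ takes unboundedly often on $Z_t$. Lemma~\ref{select} gives $s_0$ and $p^*\leq\ka$.

If $p^*<\ka$, let $C=\{\zeta:\ell_i(\zeta)<p^*\}$ and $q=0$. Then $Z\cap C$ is $\beta$-rich. By Lemma~\ref{bands}(1), $C$ is almost disjoint from every $R_\eta$ with $\beta_\eta=i$.

If $p^*=\ka$, apply Lemma~\ref{select} with $p_l=l$. For each $s\supseteq s_0$ we get $t_s\supseteq s$ in $W^0$ such that $\lh(t_s)$ and $\varphi(t_s)$ are both at least $\#s$. Choose $q$ so that $E_q$ is almost contained in the club of closure points of the map $\#s\mapsto\max\{\lh(t_s),\varphi(t_s)\}$. Let
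\[
C=\{\zeta<\ka:E_q\cap(\ell_i(\zeta)+1)=E_q\cap(\ell_\beta(\zeta)+1)\}\in M.
\]
If $\#s$ is large enough, $E_q$ has no point in $(\#s,\max\{\lh(t_s),\varphi(t_s)\}]$, and so $Z_{t_s}\cap C$ is unbounded. Every node has extensions with arbitrarily large codes, so $Z\cap C$ is $\beta$-rich above $s_0$.

Now let $\delta$ and $\eta$ be as in (2). They are distinct, and $\max\{\delta,\eta\}\geq q$. By Lemma~\ref{bands} and (E1), for almost all $\zeta\in R_\delta\cap R_\eta$ some point of $E_q$ is greater than one of $\ell_i(\zeta)$, $\ell_\beta(\zeta)$ and at most the other. Such $\zeta$ are not in $C$.

\medskip
\noindent\emph{Case 2: $W^1$ is somewhere dense.}
For $t\in W^1$ there is a club $D_t$ such that, for $\gamma\in D_t$ and $\zeta\in Z_t$, $\ell_i(\zeta)<\gamma$ implies $\zeta<\gamma$. Choose $q<\mu$ with $E_q\subseteq^*D_t$ for all $t\in W^1$. Since $\ell_i$ tends to $\ka$ along $Z_t$, we have
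\begin{equation}\label{near}
(\ell_i(\zeta),\zeta]\cap E_q=\emptyset\quad\text{for almost all }\zeta\in Z_t\qquad(t\in W^1).
\end{equation}
Next choose $r\in[q,\mu)$ such that the club $D=E_r$ satisfies
\begin{equation}\label{compare}
h_\eta(\gamma)<h_{\eta'}(\gamma)\quad\text{for almost all }\gamma\in D\qquad(\eta<\eta'\leq q).
\end{equation}
This is possible because fewer than $\mu$ clubs are involved. Below, ``located'' refers to this $q$ and this $D$.

For $t\in W^1$ apply Lemma~\ref{locate} to $\{\pi_i(\zeta):\zeta\in Z_t\}$, and let $\varphi(t)\leq q$ be the resulting ordinal. A node which is located above $\alpha$ has length greater than $\alpha$, and is also located above all smaller ordinals. Therefore, for each $\alpha<\ka$,
\begin{equation}\label{many}
\pi_i(\zeta)\text{ is $\varphi(t)$-located above $\alpha$ for unboundedly many }\zeta\in Z_t.
\end{equation}

Lemma~\ref{select} now gives $s_0$ and $p^*\leq q+1$. Choose a sequence $\langle p_l:l<\ka\rangle\in M$ as follows. If $p^*$ is a successor, the sequence is constant and its value is the predecessor of $p^*$. Otherwise it is increasing and cofinal in $p^*$. Let $t_s$, for $s\supseteq s_0$, be the corresponding nodes. As in Case 1, choose $q'<\mu$ such that $E_{q'}\cap(\#s,\lh(t_s)]=\emptyset$ whenever $\#s$ is large enough. For $\zeta<\ka$ put
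\[
k(\zeta)=\sup(E_{q'}\cap\ell_\beta(\zeta)),\qquad L(\zeta)=D\cap[\ell_\beta(\zeta),\ell_i(\zeta)).
\]
Let $C$ be the set of all $\zeta\in\ka\setminus A_{p_0}$ such that the node $u=\pi_i(\zeta)$ satisfies:
\begin{itemize}
\item[(a)] $(\lh(u),\zeta]\cap E_q=\emptyset$;
\item[(b)] for every $l\leq k(\zeta)$ there is $\gamma\in L(\zeta)$ with $u(\gamma)\geq h_{p_l}(\gamma)$;
\item[(c)] if $p^*\leq q$, there is $\gamma\in L(\zeta)$ with $u(\gamma)<h_{p^*}(\gamma)$.
\end{itemize}
All parameters in this definition belong to $M$, so $C\in M$.

To prove (1), let $s\supseteq s_0$ have a large code, and put $t=t_s$ and $p=\varphi(t)$. Then $k(\zeta)\leq\#s$ for $\zeta\in Z_t$, and $p_l\leq p<p^*$ for all $l\leq\#s$. By \eqref{compare} and the regularity of $\ka$, there is $\alpha\geq\lh(t)$ such that on $D\setminus\alpha$ we have $h_{p_l}\leq h_p$ for all $l\leq\#s$, and also $h_p<h_{p^*}$ if $p^*\leq q$. Note that $p^*\leq q$ implies $p<q$. So every $\zeta\in Z_t$ for which $\pi_i(\zeta)$ is $p$-located above $\alpha$ satisfies (b) and (c). By \eqref{many} there are unboundedly many such $\zeta$. Almost all of them satisfy (a), by \eqref{near}. Almost all of them lie outside $A_{p_0}$, by the hypothesis on $Z$. Hence $Z_t\cap C$ is unbounded, and $Z\cap C$ is $\beta$-rich above $s_0$.

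To prove (2), suppose that $\beta_\delta=\beta$, $\beta_\eta=i$ and $X=R_\delta\cap C\cap A_\eta$ is unbounded. By Lemma~\ref{bands}(1), the functions $\ell_i$ and $\ell_\beta$ tend to $\ka$ along $X$, and hence so does $k$.

If $\eta\geq q$, then for large $\zeta\in X$ the interval $(\ell_i(\zeta),\zeta]$ contains a point of $E_\eta$ which also lies in $E_q$. This contradicts (a). So $\eta<q$, and $D\subseteq^*E_{\eta+1}$. By (R2), for almost all $\zeta\in X$ the node $\pi_i(\zeta)$ agrees with $h_\eta$ on $L(\zeta)$. Three possibilities remain.
\begin{itemize}
\item $\eta<p_l$ for some $l$. For large $\zeta\in X$ we have $l\leq k(\zeta)$, and $h_\eta<h_{p_l}$ on $L(\zeta)$ by \eqref{compare}. This contradicts (b).
\item $\eta\geq p^*$. Then $p^*\leq q$, and for large $\zeta\in X$ we have $h_{p^*}\leq h_\eta$ on $L(\zeta)$ by \eqref{compare}. This contradicts (c).
\item $p^*=\eta+1$. Then $p_0=\eta$, so $C$ is disjoint from $A_\eta$ and $X=\emptyset$.
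\end{itemize}
Thus $X$ is bounded.
\end{proof}

\begin{thm}\label{family}
Suppose that there is a Sierpi\'nski system on $\ka$ and that $\frb(\ka)=\frd(\ka)=\mu$. Then there is a $\ka$-mad family of size $\mu$.
\end{thm}

\begin{proof}
Let $\calA$ consist of those $A_\delta$ which are unbounded. By Lemma~\ref{bands}(3) it is an almost disjoint family, and $|\calA|\leq\mu$. Suppose that $B\in[\ka]^\ka$ is almost disjoint from all members of $\calA$, and hence from all the sets $A_\delta$.

By Lemma~\ref{onto}, $B$ is $\beta$-rich for some $\beta$. For each finite $F\subseteq\beta$ let
\[
C^F=\{\zeta<\ka:\ell_i(\zeta)\leq\beta\text{ for all }i\in\beta\setminus F\}\in M.
\]
There are fewer than $\ka$ such sets, and by (S1) they cover $\ka$. Fix $F$ such that $B\cap C^F$ is $\beta$-rich. By Lemma~\ref{bands}(1), $C^F$ is almost disjoint from every $A_\eta$ whose layer is in $\beta\setminus F$.

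Starting with $Z=B\cap C^F$, apply Lemma~\ref{key} once for each $i\in F$, each time replacing $Z$ by its intersection with the set obtained. Let $C$ be the intersection of $C^F$ with these finitely many sets, and let $q$ bound the corresponding ordinals. Then $C\in M$, and $B\cap C$ is $\beta$-rich above some node $s_0$. Moreover, if $\delta\geq q$ has layer $\beta$, then $R_\delta\cap C$ is almost disjoint from every $A_\eta$ of lower layer.

The triple $(\beta,s_0,C)$ equals $(\beta_\delta,s_\delta,C_\delta)$ for unboundedly many $\delta<\mu$. For such $\delta\geq q$ we have $A_\delta=R_\delta\cap C$. By Lemma~\ref{hit} applied to $B\cap C$, the set $B\cap A_\delta$ is unbounded when $\delta$ is large enough. This is a contradiction, so $\calA$ is maximal.

Finally, by Lemma~\ref{bands}(1) and (E1), any fewer than $\mu$ members of $\calA$ are almost disjoint from a single club $E_\delta$. So maximality implies $|\calA|=\mu$.
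\end{proof}

\section{The existence of Sierpi\'nski systems}

In 4.1 and 4.2 we derive a Sierpi\'nski system from each hypothesis of Theorem~\ref{intro}. In 4.3 we consider the effect of forcing and of large cardinals.

\subsection{Successor cardinals}

Property (S2) comes from the classical diagonalization of Sierpi\'nski \cite{Sier} and of Erd\H{o}s, Hajnal and Rado \cite{EHR}. To obtain (S1) we arrange that certain intervals are nested. The resulting finiteness is of the same kind as that of walks on ordinals \cite{Tod}.

\begin{prop}\label{successor}
If $\ka=\nu^+=2^\nu$, there is a Sierpi\'nski system on $\ka$.
\end{prop}

\begin{proof}
To a pair $(\beta,t)\in\ka\times\bbT$ attach the closed interval $[\beta,\beta+\lh(t)]$. A \emph{task} is a set of $\nu$ pairs whose intervals are pairwise disjoint. There are $\ka^\nu=\ka$ tasks. Enumerate them as $\langle\tau_c:c<\ka\rangle$.

Fix $\zeta<\ka$, and list the tasks $\tau_c$ with $c\leq\zeta$ in a sequence of length $\nu$, allowing repetitions. By recursion on $k<\nu$, choose from the $k$-th task a pair $(b_k,u_k)$ whose interval $I_k$ contains no endpoint of any $I_l$ with $l<k$. This is possible, because there are fewer than $\nu$ such endpoints and the task offers $\nu$ disjoint intervals. For $l<k$, the interval $I_k$ is then either disjoint from $I_l$ or lies strictly between the endpoints of $I_l$. In particular the ordinals $b_k$ are distinct. Put $\pi_{b_k}(\zeta)=u_k$, and put $\pi_\beta(\zeta)=\emptyset$ for all other $\beta$.

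If $b_k<\beta<\lh(u_k)$, then $\beta\in I_k$. The right endpoints of the intervals $I_k$ which contain $\beta$ strictly decrease as $k$ increases. So there are only finitely many of them, and (S1) holds.

Given $\langle t_\beta:\beta<\ka\rangle$, we can recursively select $\nu$ of the pairs $(\beta,t_\beta)$ with pairwise disjoint intervals. They form a task $\tau_c$. Any $\alpha$ above $c$ and above the first coordinates of these pairs witnesses (S2).
\end{proof}

\subsection{Diamond on a non-reflecting set}

A stationary set $S\subseteq\ka$ is \emph{non-reflecting} if $S\cap\zeta$ is non-stationary in $\zeta$ for every $\zeta<\ka$ of uncountable cofinality. We may assume that $S$ consists of non-zero limit ordinals.

\begin{lem}\label{regress}
Let $S$ be non-reflecting and $\xi<\zeta<\ka$. There is an injective function $r$ on $S\cap(\xi,\zeta)$ such that $\xi<r(\alpha)<\alpha$ for all $\alpha$ in its domain, and each ordinal belongs to only finitely many of the intervals $[r(\alpha),\alpha]$.
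\end{lem}

\begin{proof}
We argue by induction on $\zeta$, for all $\xi$ at once. If $\zeta$ is a limit, choose a closed cofinal set $K\subseteq[\xi,\zeta)$ with minimum $\xi$ and $K\cap S\subseteq\{\xi\}$. Take the union of the functions for the open intervals between consecutive points of $K$.

Let $\zeta=\alpha+1$. If $\alpha=\xi$ use the empty function, and if $\alpha>\xi$ is not in $S$ use the function for $(\xi,\alpha)$. Otherwise take the function for $(\xi+1,\alpha)$ and extend it by $r(\alpha)=\xi+1$.
\end{proof}

\begin{prop}\label{diamond}
If $S\subseteq\ka$ is non-reflecting and $\diamondsuit(S)$ holds, there is a Sierpi\'nski system on $\ka$.
\end{prop}

\begin{proof}
Using the coding $\#$, we obtain from $\diamondsuit(S)$ functions $d_\alpha:\alpha\to\bbT$ for $\alpha\in S$, whose values have length less than $\alpha$, such that every sequence $\langle t_\beta:\beta<\ka\rangle$ of nodes extends some $d_\alpha$. For $0<\zeta<\ka$ let $r_\zeta$ be given by Lemma~\ref{regress} for the interval $(0,\zeta)$. Put
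\[
\pi_{r_\zeta(\alpha)}(\zeta)=d_\alpha(r_\zeta(\alpha))\qquad(\alpha\in S\cap\zeta),
\]
and let all other values be $\emptyset$.

If $i<\beta<\lh(\pi_i(\zeta))$, then $i=r_\zeta(\alpha)$ for some $\alpha$ with $\beta\in[r_\zeta(\alpha),\alpha]$. This gives (S1). If $\langle t_\beta:\beta<\ka\rangle$ extends $d_\alpha$, then $\alpha+1$ witnesses (S2).
\end{proof}

\subsection{Closed forcing and weak compactness}

\begin{prop}\label{closed}
A Sierpi\'nski system on $\ka$ remains one after any ${<}\ka$-closed forcing. There is no Sierpi\'nski system on a weakly compact cardinal.
\end{prop}

\begin{proof}
The forcing adds no nodes, and (S1) is absolute. Given a condition and a name for a $\ka$-sequence of nodes, build a decreasing $\ka$-sequence of stronger conditions which decide its terms one after another. Apply (S2) in the ground model to the sequence of decided values, obtaining $\alpha$. Any of these conditions which decides the first $\alpha$ terms forces that $\alpha$ witnesses (S2) for the name.

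Let $\ka$ be weakly compact and let $\pi_\beta:\ka\to\bbT$ for $\beta<\ka$. There is a uniform $\ka$-complete filter which decides each of the $\ka$ many sets $\pi_\beta^{-1}\{t\}$. Choose $B\in[\ka]^\ka$ almost contained in the chosen side of each of them. Then each $\pi_\beta$ has at most one unbounded fibre on $B$, so the conclusion of Lemma~\ref{onto} fails.
\end{proof}

\section{Applications}

We first put together the proof of Theorem~\ref{intro}.

\begin{thm}\label{main}
Suppose that $\ka=\nu^+=2^\nu$, or that $\diamondsuit(S)$ holds for a non-reflecting stationary set $S\subseteq\ka$. If $\frb(\ka)=\frd(\ka)$, then $\fra(\ka)=\frb(\ka)$. The same implication holds in every ${<}\ka$-closed forcing extension.
\end{thm}

\begin{proof}
By Propositions~\ref{successor}, \ref{diamond} and~\ref{closed}, there is a Sierpi\'nski system on $\ka$ in the universe and in each such extension. Theorem~\ref{family} gives $\fra(\ka)\leq\frb(\ka)$, and the reverse inequality always holds.
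\end{proof}

Jensen \cite{Jen} proved that in $L$ every regular uncountable $\ka$ which is not weakly compact carries a non-reflecting stationary set $S$ with $\diamondsuit(S)$. So at none of these cardinals can $\frb(\ka)=\frd(\ka)<\fra(\ka)$ be forced over $L$ by a ${<}\ka$-closed poset.

When $\frd(\ka)$ is small, the assumption of a scale can be dropped.

\begin{coroll}
Let $\ka$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $\frd(\ka)\leq\ka^{++}$, then $\fra(\ka)=\frb(\ka)$.
\item If $2^\ka\leq\ka^{+3}$, then $\fra(\ka)\leq\frd(\ka)$.
\end{enumerate}
In particular, CH and $\frd(\omega_1)\leq\aleph_3$ together imply $\fra(\omega_1)=\frb(\omega_1)$.
\end{coroll}

\begin{proof}
For (1), either $\frb(\ka)=\ka^+$, in which case $\fra(\ka)=\ka^+$ by \cite{RS}, or $\frb(\ka)=\frd(\ka)$ and Theorem~\ref{main} applies. For (2), either $\frd(\ka)=2^\ka$ or (1) applies.
\end{proof}

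The last consequence needs no assumption on cardinal arithmetic. Here $\calM_\ka$ is the ideal of unions of $\ka$ many nowhere dense subsets of $2^\ka$ in the bounded topology.

\begin{coroll}\label{category}
Let $\ka$ be any uncountable successor cardinal. If $\frb(\ka)=\cov(\calM_\ka)=\frd(\ka)$, then $\fra(\ka)$ has the same value.
\end{coroll}

\begin{proof}
If the common value is $\ka^+$, this is the theorem of \cite{BHZ}. Otherwise $\cov(\calM_\ka)>\ka^+$. Landver showed that $2^{<\ka}>\ka$ implies $\cov(\calM_\ka)=\ka^+$, see \cite[Observation 23]{BBFM}. So $2^{<\ka}=\ka$, and Theorem~\ref{main} applies.
\end{proof}

Thus at a successor cardinal, any model in which the bounding, dominating and category invariants coincide, as they do in \cite{BFFM}, gives $\fra(\ka)$ that same value without any further forcing.

A model of $\frb(\ka)<\fra(\ka)$ at a successor cardinal must satisfy $\frb(\ka)>\ka^+$, and must also satisfy $\frb(\ka)<\frd(\ka)$ or $\ka^{<\ka}>\ka$. We do not know whether such a model exists. Nor do we know whether $\frb(\ka)=\frd(\ka)<\fra(\ka)$ is consistent for a weakly compact $\ka$.

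\end{document}
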